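# Upper densities of automatic sequences by linear inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that the upper limit of the averages of a nonnegative rational-valued automatic sequence is a computable rational number. We give a short proof that uses only the Jordan normal form and elimination of variables from linear inequalities. The upper limit is the least value of a parameter for which an explicit finite linear system is solvable. The same method shows that the upper and lower densities of morphic sets are algebraic, answering a question of Bell.

## 1. Introduction

Let $k\ge2$. A sequence $h(0),h(1),\dots$ is *$k$-automatic* if a finite automaton outputs $h(n)$ after reading the base-$k$ expansion of $n$, most significant digit first. The expansion of $0$ is the empty word. A set is $k$-automatic if its indicator sequence is.

**Theorem 1** (Bell [3, Theorem 1.1]). *Let $h:\mathbb N\to\mathbb Q$ be $k$-automatic. Then*
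$$\gamma=\limsup_{n\to\infty}\frac1n\sum_{j<n}h(j)$$
*is rational and can be computed from an automaton for $h$.*

Bell assumes $h\ge 0$, which is equivalent after adding a constant. Applying the theorem to $-h$ gives the lower limit. In particular, the upper and lower densities of an automatic set are computable rational numbers.

**Previous work.** Cobham [4] proved that the density of an automatic set is rational when it exists. Bell's proof of Theorem 1 has two parts.

- It finds the asymptotics of the partial sums at $k^m$, with $m$ in a residue class, using Karpelevič's theorem and Galois averaging.
- It shows that $\gamma$ is approached along integers whose expansions begin with $AB^m$, for words $A,B$ of bounded length. This uses upper limits restricted by prefix and by length, a lemma on upper limits of ratios, and a pumping argument inspired by work of Schaeffer and Shallit.

Adamczewski, Drmota and Müllner [1, Appendix B] sketch an extension to subsequences such as the primes. They describe their methods as very similar to Bell's, and they also use a structure theorem for automatic sequences. I know of no other proof.

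**What is new.** We replace the whole second part of Bell's proof by one observation. Take the infimum of a linear "deficit" over the integers that lead to each state of the automaton. These finitely many numbers satisfy linear inequalities which characterize $\gamma$. No extremal sequence of integers has to be found. The first part shrinks to a standard fact about averaging operators, which we prove, and no residue classes or rates of convergence are needed.

Section 2 is the complete proof of Theorem 1, including computability. The later sections are supplements. Section 3 recovers Bell's description of the possible pairs of densities. Section 4 proves the algebraicity of upper and lower densities of morphic sets, which was asked for in [3, §6] and is, to my knowledge, new.

The general devices are classical. Replacing a ratio by a parametrized difference is standard in fractional programming [5]. The inequalities $(*)$ below are of the Bellman type used in discounted dynamic programming [7, §6.9].

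## 2. Proof of Theorem 1

Let $X$ be the set of states, $q\cdot d$ the state reached from $q$ on the digit $d$, and $\tau:X\to\mathbb Q$ the output map. Let $x_n$ be the state reached on reading $n$, so that $h(n)=\tau(x_n)$. We make three effective normalizations.

1. Replace the initial state by a new state with the same output, the same transitions on nonzero digits, and a loop on $0$. The old initial state is kept as an ordinary state. Now $x_{kn+d}=x_n\cdot d$ for all $n\ge0$ and $0\le d<k$.
2. Read the digits in blocks of $a=|X|!$, replacing $k$ by $k^a$. The $a$-th iterate of any map $X\to X$ is idempotent, so now $(q\cdot0)\cdot0=q\cdot0$ for all $q$. (A similar normalization is used in [1, §4].)
3. Delete the unreachable states. Now every state is some $x_n$.

For $f:X\to\mathbb C$ put
$$\|f\|=\max_q|f(q)|,\qquad S_f(n)=\sum_{j<n}f(x_j),\qquad (Pf)(q)=\frac1k\sum_{d=0}^{k-1}f(q\cdot d).$$
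Grouping terms in blocks of $k$ gives
$$S_f(kn)=k\,S_{Pf}(n).\tag{1}$$

### Step 1. We can write $\tau=c+g$, where $Pc=c$, $P^mg\to0$, and $c$ is rational and computable.

Since $\|Pf\|\le\|f\|$, all eigenvalues of $P$ have modulus at most $1$. Suppose that $Pf=\lambda f$ with $|\lambda|=1$ and $\|f\|=1$. Choose $q$ with $|f(q)|=1$. The numbers $f(q\cdot d)$ lie in the closed unit disc, and their average $\lambda f(q)$ lies on its boundary. So they all equal $\lambda f(q)$. In particular $p=q\cdot0$ satisfies $|f(p)|=1$, and the same argument gives $f(p\cdot0)=\lambda f(p)$. But $p\cdot0=p$, so $\lambda=1$.

The powers of $P$ are bounded, so its Jordan blocks for the eigenvalue $1$ have size one. Hence
$$\mathbb C^X=\ker(I-P)\oplus\operatorname{im}(I-P),$$
and $P^m\to0$ on the second summand. Let $c$ and $g$ be the two components of $\tau$. Since $P$ and $\tau$ are rational, Gaussian elimination over $\mathbb Q$ computes them.

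### Step 2. We have $\gamma=\sup_{n\ge1}S_c(n)/n$.

Round $n$ down to a multiple of $k^m$ and apply (1) $m$ times. This gives
$$|S_g(n)|\le n\,\|P^mg\|+k^m\|g\|.$$
Dividing by $n$, and letting first $n$ and then $m$ tend to infinity, we get $S_g(n)/n\to0$. Thus $\gamma=\limsup S_c(n)/n$.

By (1), $S_c(kn)=kS_c(n)$. So every value of $S_c(n)/n$ is taken infinitely often, and the upper limit is the supremum.

### Step 3. A finite linear system determines $\gamma$.

We claim that a real number $t$ satisfies $t\ge\gamma$ if and only if some $v:X\to\mathbb R$ satisfies
$$v\ge0,\qquad v(x_0)=0,\qquad v(q\cdot d)\le k\,v(q)+\sum_{e<d}\bigl(t-c(q\cdot e)\bigr)\quad(q\in X,\ 0\le d<k).\tag{$*$}$$

Define the deficit $D(n)=tn-S_c(n)$. By Step 2, $t\ge\gamma$ if and only if $D(n)\ge0$ for all $n\ge 0$. Since $S_c(kn)=kS_c(n)$, we have
$$D(0)=0,\qquad D(kn+d)=k\,D(n)+\sum_{e<d}\bigl(t-c(x_n\cdot e)\bigr).\tag{2}$$

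If $v$ satisfies $(*)$, then (2) and induction on $n$ give $D(n)\ge v(x_n)\ge0$.

Conversely, if $D\ge0$, put
$$v(q)=\inf\{D(n):x_n=q\}.$$
Then $v\ge0$ and $v(x_0)=0$. Whenever $x_n=q$ we have $v(q\cdot d)\le D(kn+d)$. Substituting (2) and taking the infimum over these $n$ gives $(*)$. This proves the claim.

Now $(*)$ is a finite system of non-strict linear inequalities in $t$ and the $v(q)$, with known rational coefficients. Eliminate the $v(q)$ one at a time by the Fourier–Motzkin rule: write the inequalities involving a variable $y$ as $L_i\le y$ or $y\le U_j$, and replace them by all the inequalities $L_i\le U_j$. What remains is a finite list of rational inequalities $a_it\ge b_i$. By the claim, its solution set is $[\gamma,\infty)$. Therefore
$$\gamma=\max\{b_i/a_i:a_i>0\},$$
which is a computable rational number. ∎

**Example** (from [3, §4]). Let $h(n)=1$ if the leading ternary digit of $n$ is $1$, and $h(n)=0$ otherwise. The states are $x_0$ and two absorbing states $A=x_0\cdot1$ and $B=x_0\cdot2$. This automaton already has the three normalized properties, and $c$ takes the values $\frac12,1,0$ at $x_0,A,B$. For $0\le t\le1$, the system $(*)$ reduces to
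$$1-t\le v(A)\le t-\tfrac12,\qquad 0\le v(B)\le2t-\tfrac32 .$$
Hence $\gamma=3/4$.

## 3. The possible pairs of densities

For completeness we also prove Bell's companion result. The construction is his, with a shorter verification.

**Theorem 2** (Bell [3, Theorem 1.3]). *There is a $k$-automatic set with lower density $\alpha$ and upper density $\beta$ if and only if either $(\alpha,\beta)\in\{(0,0),(1,1)\}$, or $\alpha,\beta$ are rational and $0<\alpha\le\beta<1$.*

*Proof.* Let $h$ be the indicator of a $k$-automatic set. Its lower and upper densities $\alpha,\beta$ are rational by Theorem 1. If $\beta>0$, Step 2 gives an $n$ with $\delta=S_c(n)/n>0$, and $S_\tau(k^mn)/(k^mn)\to\delta$. Since $S_\tau$ is nondecreasing, $\alpha\ge\delta/k>0$. So $\alpha=0$ forces $\beta=0$. Taking complements, $\beta=1$ forces $\alpha=1$.

Conversely, $\varnothing$ and $\mathbb N$ give $(0,0)$ and $(1,1)$. Given rationals $0<\alpha\le\beta<1$, choose a power $K$ of $k$ so large that
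$$\theta_0=\frac{K\beta-\alpha}{K-1}\quad\text{and}\quad\theta_1=\frac{K\alpha-\beta}{K-1}$$
lie in $(0,1)$. Take periodic sets $T_0,T_1$ with densities $\theta_0,\theta_1$. Let $T$ be the set of positive integers that agrees with $T_{m\bmod2}$ on each interval $[K^m,K^{m+1})$. Membership of $n\ge1$ in $T$ depends only on the residues of $n$ and of its number of digits modulo fixed integers. So $T$ is $k$-automatic.

Put $F(K^m)=\alpha K^m$ for even $m$ and $F(K^m)=\beta K^m$ for odd $m$, and interpolate linearly. The slope of $F$ on $[K^m,K^{m+1}]$ is $\theta_{m\bmod2}$, so $|T\cap[0,n)|=F(n)+O(\log n)$. Finally, $\alpha n\le F(n)\le\beta n$, and each bound is attained infinitely often. ∎

## 4. Morphic sequences

Let $\sigma$ be a morphism of the free monoid on a finite alphabet $X$. Suppose that $\sigma(x_0)$ begins with the letter $x_0$ and that $|\sigma^m(x_0)|\to\infty$. Then the words $\sigma^m(x_0)$ are prefixes of an infinite fixed point $x=x_0x_1\cdots$. Discard the letters that do not occur in $x$. For $\tau:X\to\mathbb Q$, the sequence $\tau(x_n)$ is called *morphic*. Letter frequencies of morphic sequences are known to be algebraic when they exist [2, Theorem 8.4.5].

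Extend each function $f$ on $X$ additively to words, and put $(Mf)(q)=f(\sigma(q))$. Then $M$ is a nonnegative integer matrix, and $(M^mf)(w)=f(\sigma^m(w))$. Its spectral radius $\rho$ is at least $1$.

**Theorem 3.** *The number $\gamma=\limsup_n\frac1n\sum_{j<n}\tau(x_j)$ is a computable element of $\mathbb Q(\rho)$. In particular, the upper and lower densities of a morphic set are computable algebraic numbers.*

*Proof.* We follow the same three steps. Write $p_n=x_0\cdots x_{n-1}$.

**Step 1.** We use the Perron–Frobenius theorem [6, Chapter XIII], applied to the irreducible diagonal blocks of $M$. It says that $\rho$ is an eigenvalue, and that every eigenvalue of modulus $\rho$ is $\rho$ times a root of unity of order at most $|X|$. Replace $\sigma$ by $\sigma^{|X|!}$. This preserves $x$ and replaces $\rho$ by a power of itself. Now $\rho$ is the only eigenvalue of maximal modulus.

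Let $r+1$ be the size of the largest Jordan block for $\rho$. Let $\Pi$ be the projection onto the kernel of $(M-\rho I)^{|X|}$ along its image. With $b_m=\binom mr\rho^{m-r}$, the Jordan form gives
$$M^m/b_m\longrightarrow L=(M-\rho I)^r\,\Pi\ne0 .$$
The entries of $L$ are nonnegative elements of $\mathbb Q(\rho)$, and $ML=\rho L$. Put $c=L\tau$ and $\ell=L\mathbf 1$, where $\mathbf 1$ is the constant function $1$ on $X$. For every word $w$,
$$\frac{\tau(\sigma^m(w))}{b_m}\to c(w),\qquad\frac{|\sigma^m(w)|}{b_m}\to\ell(w),\qquad c(\sigma(w))=\rho\,c(w),\qquad\ell(\sigma(w))=\rho\,\ell(w).\tag{3}$$
Some letter has positive $\ell$, and it occurs in some $\sigma^m(x_0)$. Hence $\ell(x_0)>0$, and so $\ell(p_n)>0$ for all $n\ge1$.

**Step 2.** We show that $\gamma$ equals $\gamma^*=\sup_{n\ge1}c(p_n)/\ell(p_n)$. Each $\sigma^m(p_n)$ is a prefix of $x$, so (3) gives $\gamma\ge\gamma^*$.

For the reverse inequality, fix a nonempty prefix $u$ of $x$. Every sufficiently long prefix $w$ satisfies $|\sigma^m(u)|\le|w|<|\sigma^{m+1}(u)|$ for some $m$. Then
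$$w=\sigma^m(p_n)\,z,\qquad |u|\le n<|\sigma(u)|,\qquad z\text{ a prefix of }\sigma^m(x_n).$$
Choose prefixes $w$ with $|w|\to\infty$ and $\tau(w)/|w|\to\gamma$, and pass to a subsequence on which $n$ is constant. Along it, $m\to\infty$ and $|w|=O(b_m)$. With $C=\max_q|\tau(q)-\gamma|$, we have
$$\tau(w)-\gamma|w|\le\tau(\sigma^m(p_n))-\gamma\,|\sigma^m(p_n)|+C\,|\sigma^m(x_n)|.$$
Dividing by $b_m$ and taking limits gives $0\le c(p_n)-\gamma\,\ell(p_n)+C\ell(x_n)$. Thus
$$\gamma\le\gamma^*+C\,\ell(x_n)/\ell(p_n).$$
Since $u$ was arbitrary, this holds for arbitrarily large $n$. The last term tends to $0$, because either $\ell(p_n)\to\infty$ or the series $\sum_n\ell(x_n)$ converges. So $\gamma=\gamma^*$.

**Step 3.** Put $D(w)=t\,\ell(w)-c(w)$. By Step 2, $t\ge\gamma$ if and only if $D(p_n)\ge0$ for all $n\ge 0$. We claim that this holds if and only if some $v:X\to\mathbb R$ satisfies
$$v\ge0,\qquad v(x_0)=0,\qquad v(q')\le\rho\,v(q)+D(y)\tag{$**$}$$
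for all letters $q,q'$ and words $y$ such that $yq'$ is a prefix of $\sigma(q)$.

For such $q,q',y$, and any $j$ with $x_j=q$, the word $\sigma(p_j)y$ is a prefix $p_n$ of $x$, and
$$x_n=q',\qquad D(p_n)=\rho\,D(p_j)+D(y).\tag{4}$$
Every $n\ge1$ arises in this way from some $j<n$. Indeed $|\sigma(p_n)|>n$, since otherwise $\sigma(p_n)$, and hence every $\sigma^m(x_0)$, would be a prefix of $p_n$.

So $(**)$ and (4) give $D(p_n)\ge v(x_n)\ge0$ by induction. Conversely, if all $D(p_n)\ge0$, then (4) shows that $v(q)=\inf\{D(p_n):x_n=q\}$ satisfies $(**)$. This proves the claim.

The system $(**)$ is finite and linear in $(t,v)$, with coefficients in $\mathbb Q(\rho)$. Eliminating $v$ as in Section 2 gives $\gamma\in\mathbb Q(\rho)$. The coefficients and the elimination require only exact arithmetic and comparison of real algebraic numbers, so $\gamma$ is computable. Replacing $\tau$ by $-\tau$ gives the lower limit. ∎
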